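\documentclass[a4paper,11pt]{article}
\usepackage{jcappub}
\title{\boldmath Bounding the graviton mass using a causality sum rule and the Double Pulsar}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{In this paper we derive a test of the graviton mass that does not weaken as the mass decreases. We consider linear, isotropic theories of gravity on flat spacetime that are causal, free of ghosts and scale-free at short distances. Neither Lorentz invariance, nor a Lagrangian, nor a Yukawa potential is assumed. A sum rule shows that any non-zero graviton mass forces the existence of breathing waves of at least the Fierz--Pauli strength. If the waves are fast compared with the stars, an eccentric binary must then lose energy faster than in general relativity, by a fraction independent of the mass. For the Double Pulsar this fraction is at least $1.96\times10^{-4}$, while published measurements give $(-0.39\pm0.65)\times10^{-4}$. Within this class a graviton mass of any size is therefore excluded at $3.6\sigma$. If the absence of ghosts is required only for processes shorter than $T_0$, the result is $m_g<8.6\times10^{-32}\,(1\,{\rm Gyr}/T_0)$ eV at 95\% credibility. An explicit theory with the Yukawa potential and standard light bending shows that our inequality is essentially optimal. We compare the result with published bounds.}

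\begin{document}
\maketitle
\flushbottom

\section{Introduction}
\label{sec:intro}

The first detection of gravitational waves (GW) limited the graviton mass to $m_g<1.2\times10^{-22}$ eV \cite{ligo16}, and the fourth GW catalogue lowered this to $1.92\times10^{-23}$ eV \cite{gwtc4}. Searches for a Yukawa suppression of the Newtonian potential reach $5\times10^{-32}$ eV \cite{loeb24}; see \cite{rham17} for a review. Both kinds of bound use the model of Will \cite{will98}, in which general relativity (GR) holds well inside the Compton wavelength. The effects they look for vanish as $m_g\to0$, so progress requires ever larger distances or ever higher precision.

Vukcevic \cite{vuk26a} recently obtained $m_g=1.23\times10^{-21}$ eV by identifying the Compton wavelength with the length of a non-linear density wave in the Galactic disk. The identification is assumed rather than derived, and in later work \cite{vuk26b} the number is presented as an effective mass scale. We ask instead which waves a graviton mass necessarily implies.

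For Lorentz invariant theories the answer is known. The ghost-free theory of Fierz and Pauli \cite{fp39} contains a scalar wave that survives as $m_g\to0$ and changes the bending of light by 25\%. This is the van Dam--Veltman--Zakharov (vDVZ) discontinuity \cite{vdv70,zak70}, and it also changes the emitted radiation \cite{nieu73}. It can be avoided by admitting a ghost \cite{vis98}, by non-linear screening \cite{vain72,drgt11}, or by breaking Lorentz invariance \cite{rub04,dub04}. Some models of the last kind have instantaneous interactions \cite{gab05,beb08}. We shall see that the light bending problem can be avoided even with strictly causal propagation, so the vDVZ argument does not settle the causal case.

Here we show that a different discontinuity cannot be avoided in that case, and that existing pulsar data are precise enough to test it. Our tools are causality and positivity without boost invariance, which have been developed for other purposes in \cite{crem24,hui25}. The use of binary pulsars to bound $m_g$ follows Finn and Sutton \cite{finn02}.

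The paper is arranged in three further sections. Section 2 states the assumptions and proves the sum rule. Section 3 converts it into a minimum energy loss and a bound on the graviton mass. Section 4 compares the result with other methods and discusses its limits.

\section{Method}
\label{sec:meth}

We set $c=\hbar=1$ and use the signature $(-+++)$. Matter moves in the metric $\eta_{\mu\nu}+h_{\mu\nu}$, where $h_{\mu\nu}$ depends linearly on a conserved source $T^{\mu\nu}$. A source that vanishes in the past is fixed by its stresses $T_{ij}$. Whatever the field equations are, we may record the metric in synchronous coordinates, $h_{0\mu}=0$, in which $-\ddot h_{ij}/2=R_{0i0j}$ is the measurable tidal field. The theory is then described by a kernel $N$,
\begin{equation}
\dot h_{ij}(t,{\bf k})=16\pi\int_{-\infty}^{t}N_{ij,lm}(t-t',{\bf k})\,T_{lm}(t',{\bf k})\,dt' .
\end{equation}
We omit contact terms, which neither act at a distance nor radiate. We take $N$ to be continuous for $t\ge0$ as a distribution in space. There are four assumptions.

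\paragraph{(A) Symmetry.} In one frame the theory is invariant under translations, rotations, space reflection and time reversal. Thus $N$ is a real quadratic form on symmetric tensors $E_{ij}$. For ${\bf k}$ along $z$ it splits by helicity,
\begin{equation}
E\cdot N\cdot E=N_2\,|E^{(2)}|^2+N_1\,|E^{(1)}|^2+N_0(B,L),
\end{equation}
where $|E^{(2)}|^2=2E_{xy}^2+\frac12(E_{xx}-E_{yy})^2$, $|E^{(1)}|^2=2E_{xz}^2+2E_{yz}^2$, and
\begin{equation}
L=E_{zz},\qquad B=E_{xx}+E_{yy}.
\end{equation}
By conservation, the longitudinal stress $L$ is accompanied by a density wave, $T^{00}=k^2T_{zz}/\omega^2$. The breathing stress $B$ is not. In GR,
\begin{equation}
N_2=G\cos kt,\qquad N_1=G,\qquad N_0=G\left(\tfrac12L^2-BL+\tfrac14k^2t^2L^2\right).
\label{eq:GR}
\end{equation}

\paragraph{(B) Causality.} The tidal field vanishes outside the future light cone of its source, so $N(t,{\bf x})=0$ for $|{\bf x}|>t$. It follows that $N(t,{\bf k})$ is continuous in both arguments, including at ${\bf k}=0$. Moreover $N(0,{\bf x})$ is supported at one point, so $N(0,{\bf k})$ is a polynomial in ${\bf k}$.

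\paragraph{(C) No ghosts.} A conserved source that exists for a finite time cannot extract energy from the vacuum:
\begin{equation}
{\cal E}=\frac12\int T_{ij}\dot h_{ij}\,dt\,d^3x\ge0 .
\label{eq:work}
\end{equation}
For a narrow wave packet with $T_{ij}\propto E_{ij}\,\varphi(t)$ this reads
\begin{equation}
\iint_{t>t'}\varphi(t)\,\big[E\cdot N(t-t',{\bf k})\cdot E\big]\,\varphi(t')\,dt\,dt'\ge0 .
\label{eq:pos}
\end{equation}
The components $T^{0\mu}$ must also vanish at late times. Hence eq.~\eqref{eq:pos} applies in two cases:
\begin{itemize}
\item[(C1)] $E$ is arbitrary and $\varphi=\ddot\psi$, with $\psi$ of finite duration;
\item[(C2)] $k_jE_{ij}=0$ and $\varphi$ is any function of finite duration.
\end{itemize}
By continuity both extend to $k\to0$ and to profiles made of impulses.

\paragraph{(D) Short distances.} As $k\to\infty$ at fixed $kt\ge0$, the kernel tends to that of a massless theory which obeys (B) and (C) and has finitely many wave speeds $c_s>0$:
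\begin{equation}
\begin{aligned}
N_2&\to\sum_s g_s\cos c_skt,\qquad\qquad N_1\to G_1+\sum_s v_s\cos c_skt,\\
N_0&\to\sum_s R_s(B,L)\cos c_skt+L\,(d_1B+d_2L+d_3k^2t^2L).
\end{aligned}
\label{eq:short}
\end{equation}
Here $R_s$ are quadratic forms and all other coefficients are constants. The terms without a cosine are the Coulomb-like fields attached to $T^{0\mu}$, as in eq.~\eqref{eq:GR}. We take all mass scales of the theory to be so small that eq.~\eqref{eq:short} holds in the Solar System and in binary pulsars.

\medskip
Two consequences are immediate. First, $\cos c_skt$ describes pulses at $z=\pm c_st$, so (B) gives $c_s\le1$. Second, in case (C1) the Coulomb-like terms drop out of eq.~\eqref{eq:pos}, and each wave contributes its coefficient times $\frac12(c_sk)^4|\hat\psi(c_sk)|^2$, where $\hat\psi$ is the Fourier transform. We can choose $\hat\psi$ to vanish at all of these frequencies but one. Therefore
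\begin{equation}
g_s\ge0,\qquad v_s\ge0,\qquad R_s=(b_sB+l_sL)^2 ,
\label{eq:signs}
\end{equation}
where a form of rank two is counted as two waves of the same speed.

The constant $G_1$ is measured directly. Since $T_{xz}=\omega T^{0x}/k$, only the first term of $N_1$ contributes to the field of a stationary mass current. Thus $G_1$ is the gravitomagnetic coupling. In terms of the post-Newtonian parameters $\gamma$ and $\alpha_1$ and the measured Newton constant $G$ \cite{will14},
\begin{equation}
\frac{G_1}{G}=\frac{1+\gamma}{2}+\frac{\alpha_1}{8}.
\label{eq:ppn}
\end{equation}

\subsection{Sum rule}

By (B), $N(0,{\bf k})$ is a polynomial. By (D), it has a finite limit as $k\to\infty$ in every direction. It is therefore constant, and its short-distance limit equals its value at ${\bf k}=0$. This fact connects the rest mass of the graviton with short waves.

At ${\bf k}=0$ isotropy leaves only two functions,
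\begin{equation}
E\cdot N(t,0)\cdot E=N_2(t,0)\,\big|E_{ij}-\tfrac13\delta_{ij}E_{ll}\big|^2+N_{\rm tr}(t)\,E_{ll}^2 .
\end{equation}
Put $G_2=N_2(0,0)$. Comparing with eq.~\eqref{eq:short} at $t=0$ for helicities 2 and 1, and using eq.~\eqref{eq:signs}, we obtain
\begin{equation}
\sum_s g_s=G_2=G_1+\sum_s v_s\ \ge\ G_1 .
\label{eq:sum1}
\end{equation}

Next let $N_B(t,k)$ be the response to the pure breathing stress $E={\rm diag}(\frac12,\frac12,0)$, for which $B=1$ and $L=0$. It vanishes in GR. The traceless part of this tensor has squared norm $1/6$, so
\begin{equation}
N_B(t,0)=\tfrac16N_2(t,0)+N_{\rm tr}(t).
\label{eq:NB}
\end{equation}
Constancy of $N(0,{\bf k})$ gives
\begin{equation}
\sum_s b_s^2=N_B(0,0)\equiv\frac{f}{6}\,G_2 ,
\label{eq:sum2}
\end{equation}
which defines the breathing strength $f$. It equals 0 in GR and 1 in the Fierz--Pauli theory.

\emph{We now show that $f\ge1$ whenever the graviton is massive.} A graviton of mass $m_g$ at rest has $N_2(t,0)=G_2\cos m_gt$.

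Apply (C2) to the breathing stress with $\varphi=\delta(t)\pm\delta(t-t_1)$. This gives
\begin{equation}
|N_B(t_1,0)|\le N_B(0,0).
\label{eq:two}
\end{equation}
Then apply (C1) to $E_{ij}=\delta_{ij}$ with $\varphi=\delta(t)-2\delta(t-\tau)+\delta(t-2\tau)$, the second derivative of a triangular pulse. This gives $\Delta[N_{\rm tr}]\ge0$, where
\begin{equation}
\Delta[F]=3F(0)-4F(\tau)+F(2\tau).
\end{equation}
Since $\Delta[\cos m_gt]=8\sin^4(m_g\tau/2)$, eqs.~\eqref{eq:NB} and \eqref{eq:two} imply
\begin{equation}
8N_B(0,0)\ \ge\ \Delta[N_B]\ \ge\ \tfrac16\Delta[N_2]=\tfrac86\,G_2\sin^4(m_g\tau/2).
\end{equation}
Hence
\begin{equation}
f\ \ge\ \sin^4(m_g\tau/2),
\label{eq:ftau}
\end{equation}
and the choice $\tau=\pi/m_g$ gives
\begin{equation}
f\ge1\qquad\text{for every } m_g>0 .
\label{eq:f1}
\end{equation}
The sources used here last for no more than one Compton period.

The conclusion also holds for a resonance or a mixture of masses. By (C2), $N_2(|t|,0)$ and $N_B(|t|,0)$ are positive definite functions. By Bochner's theorem they equal $\int\cos\lambda t\,d\nu(\lambda)$ and $\int\cos\lambda t\,d\nu_B(\lambda)$, with finite positive measures on $\lambda\ge0$. Case (C1) with $E_{ij}=\delta_{ij}$ gives
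\begin{equation}
\int\lambda^4|\hat\psi(\lambda)|^2\,\big(d\nu_B-\tfrac16d\nu\big)\ge0 .
\end{equation}
The functions $\lambda^4|\hat\psi|^2$ approximate uniformly any non-negative continuous function with compact support in $\lambda>0$. So $\nu_B\ge\nu/6$ on $\lambda>0$. Since $N_B(0,0)$ is the total weight of $\nu_B$, it follows that $f$ is at least the fraction of $\nu$ that lies at non-zero mass.

\section{Graviton mass}
\label{sec:gravmas}

The sum rule fixes a minimum for the couplings $b_s$ but leaves the $l_s$ free. We now show that no choice of $l_s$ hides the breathing waves from an eccentric binary.

As in \cite{finn02}, we treat the binary as a conserved source of the linear theory, with its binding stresses included. We assume that the speeds of the stars in the frame of (A) are small compared with every $c_s$, so that the multipole expansion applies. Conservation gives $\int T_{ij}\,d^3x=\frac12\ddot I_{ij}$, where
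\begin{equation}
I_{ij}=\int T^{00}x_ix_j\,d^3x=Q_{ij}+\tfrac13\delta_{ij}I,\qquad Q_{ii}=0 .
\end{equation}
The Coulomb-like terms do no work over an orbit. A term $R\cos c_skt$ of the kernel, with $R$ a quadratic form, contributes to eq.~\eqref{eq:work} the energy
\begin{equation}
4\pi\int\frac{d^3k}{(2\pi)^3}\,R\big[\hat T(c_sk,{\bf k})\big]
=\frac{1}{2c_s^3}\int dt\,\big\langle R[\dddot I_{ij}]\big\rangle_{\bf n},
\label{eq:power}
\end{equation}
where the second form is the leading multipole term, averaged over the direction ${\bf n}$ of ${\bf k}$.

Let $X$ and $Y$ be the orbital averages of $\dddot I^{\,2}$ and $\dddot Q_{ij}\dddot Q_{ij}$. We use the angular averages $\langle|Q^{(2)}|^2\rangle=\frac25Q_{ij}Q_{ij}$ and $\langle(n_iQ_{ij}n_j)^2\rangle=\frac2{15}Q_{ij}Q_{ij}$. For the tensor $I_{ij}$,
\begin{equation}
b_sB+l_sL=x_sI+y_s\,n_iQ_{ij}n_j,\qquad x_s=\tfrac13(2b_s+l_s),\quad y_s=l_s-b_s .
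\end{equation}
The helicity 1 waves carry non-negative power, and $c_s\le1$. The mean power therefore obeys
\begin{equation}
W\ \ge\ \frac{Y}{5}\sum_s g_s+\frac12\sum_s\Big(x_s^2X+\frac2{15}y_s^2Y\Big).
\end{equation}
Because $b_s=x_s-y_s/3$, the Cauchy--Schwarz inequality gives
\begin{equation}
b_s^2\le\Big(x_s^2X+\frac2{15}y_s^2Y\Big)\Big(\frac1X+\frac{5}{6Y}\Big).
\end{equation}
We insert eqs.~\eqref{eq:sum1} and \eqref{eq:sum2} and divide by $W_{\rm GR}=GY/5$. The result is our main inequality,
\begin{equation}
\boxed{\ \frac{W}{W_{\rm GR}}\ \ge\ \frac{G_1}{G}\,\big(1+f\,\epsilon\big),\qquad
\epsilon=\frac{5r}{12+10r},\qquad r=\frac XY\ }
\label{eq:main}
\end{equation}
with $f\ge1$ for any massive graviton.

Consider a Keplerian orbit with total mass $M$, reduced mass $\mu$, separation $d$, semi-major axis $a$ and eccentricity $e$. Then $\ddot I=2GM\mu(1/d-1/a)$, so $\dddot I=-2GM\mu\dot d/d^2$. Averaging over the orbit gives $X$, while $Y$ is the result of Peters and Mathews \cite{pm63}:
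\begin{equation}
X=2Ke^2\Big(1+\frac{e^2}{4}\Big),\qquad
Y=32K\Big(1+\frac{73}{24}e^2+\frac{37}{96}e^4\Big),\qquad
K=\frac{G^3M^3\mu^2}{a^5(1-e^2)^{7/2}} .
\end{equation}
Thus $\epsilon$ depends only on the eccentricity.

The Double Pulsar PSR J0737$-$3039A/B has $e=0.087777$ \cite{kra21}, which gives
\begin{equation}
r=4.71\times10^{-4},\qquad \epsilon=1.96\times10^{-4}.
\end{equation}
Its orbital angular frequency is $\Omega=4.7\times10^{-19}$ eV. For masses allowed by \cite{gwtc4} we have $m_g^2/\Omega^2<2\times10^{-9}$, well inside the regime (D). The measured orbital decay is \cite{kra21}
\begin{equation}
W/W_{\rm GR}=0.999963\pm0.000063 .
\end{equation}
Cassini tracking gives $\gamma-1=(2.1\pm2.3)\times10^{-5}$ \cite{ber03}, and lunar laser ranging gives $\alpha_1=(-7\pm9)\times10^{-5}$ \cite{mul08}. By eq.~\eqref{eq:ppn}, $G_1/G-1=(0.2\pm1.6)\times10^{-5}$. Adding the errors in quadrature, we find
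\begin{equation}
\frac{G}{G_1}\frac{W}{W_{\rm GR}}-1=(-0.39\pm0.65)\times10^{-4}=(-0.20\pm0.33)\,\epsilon .
\label{eq:data}
\end{equation}
A massive graviton requires this quantity to be at least $\epsilon$. \emph{Under the stated assumptions, every non-zero graviton mass is excluded at $3.6\sigma$.}

With a Gaussian likelihood and a uniform prior on non-negative values of the quantity in eq.~\eqref{eq:data}, we obtain $f<0.53$ at 95\% credibility. Suppose that (C) is trusted only for sources lasting less than a time $T_0$ that is much longer than the orbital period. Then eq.~\eqref{eq:ftau} still holds for $\tau<T_0/2$. It gives $m_gT_0<4.1$, that is
\begin{equation}
m_g<8.6\times10^{-32}\ {\rm eV}\ \Big(\frac{1\ {\rm Gyr}}{T_0}\Big).
\label{eq:T0}
\end{equation}

The comparison uses the stellar masses and the post-Newtonian correction to the decay as determined in GR. Changes in these are not fixed by a linear theory. Since $GM/a=4\times10^{-6}$ and $\gamma-1$ is of order $10^{-5}$ at most, we expect them to be a few times $10^{-5}$ or less. This is an estimate, but an unfavourable shift of $3\times10^{-5}$ would still leave an exclusion above $3\sigma$.

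For PSR B1913+16, $e=0.617$ gives $\epsilon=4.9\times10^{-3}$, and the published ratio $0.9983\pm0.0016$ \cite{wei16} lies $4.1\sigma$ below our minimum. We do not use this result. Its Galactic correction is larger than $\epsilon$ and depends on a distance that has been questioned \cite{del18}.

It remains to check that the assumptions admit a theory which passes the classical tests, and that eq.~\eqref{eq:main} cannot be strengthened much. Let $u^\mu$ be the four-velocity of the frame in (A), and take the retarded solution of
\begin{equation}
(m_g^2-\Box)\,h_{\mu\nu}=16\pi G\Big[T_{\mu\nu}-\tfrac12\eta_{\mu\nu}T^\alpha{}_\alpha+\tfrac16(\eta_{\mu\nu}+u_\mu u_\nu)T_{ll}\Big].
\label{eq:model}
\end{equation}
Without the last term this is the theory of \cite{vis98,finn02}, which has a ghost. Equation \eqref{eq:model} is causal because the retarded Klein--Gordon propagator is.

The energy \eqref{eq:work} is now an integral, with positive weight, over the shell $\omega^2=k^2+m_g^2$ of
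\begin{equation}
S=T^{\mu\nu*}T_{\mu\nu}-\tfrac12|T^\alpha{}_\alpha|^2+\tfrac16|T_{ll}|^2 .
\end{equation}
Put $\xi=m_g^2/\omega^2$, so that $0<\xi\le1$. Conservation gives $T^{0i}=kT_{iz}/\omega$ and $T^{00}=(1-\xi)L$, where $B$ and $L$ now refer to $T_{ij}$. Therefore
\begin{equation}
\begin{aligned}
S&=|T^{(2)}|^2+\xi|T^{(1)}|^2+\tfrac12|B|^2+\xi^2|L|^2-\tfrac12|B+\xi L|^2+\tfrac16|B+L|^2\\
&=|T^{(2)}|^2+\xi|T^{(1)}|^2+\tfrac16\big|B+(1-3\xi)L\big|^2+\xi(1-\xi)|L|^2\ \ge\ 0 .
\end{aligned}
\end{equation}
So the theory has no ghost.

A static point mass in this theory produces $h_{00}=2GMe^{-m_gd}/d$ and $h_{ij}=\delta_{ij}h_{00}$ at distance $d$. The theory thus has the Yukawa potential and dispersion relation of \cite{will98}, with $\gamma=1$ and $G_1=G$, and light bending shows no discontinuity. At short distances it reduces to GR plus one wave with $c_s=1$ and $b_s=l_s=\sqrt{G/6}$. Hence $f=1$, which saturates eq.~\eqref{eq:f1}, and $W/W_{\rm GR}=1+5r/12$. For the Double Pulsar this excess is only $0.04\%$ larger than $\epsilon$.

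\section{Conclusions}

We have shown that causality and the absence of ghosts tie a graviton mass to breathing waves whose minimum strength does not depend on that mass. The Double Pulsar does not show the corresponding energy loss.

Earlier pulsar bounds, $7.6\times10^{-20}$ eV \cite{finn02} and $5.2\times10^{-21}$ eV \cite{miao19}, used an effect of order $m_g^2/\Omega^2$. GW dispersion gives $1.92\times10^{-23}$ eV \cite{gwtc4}. Among static bounds, planetary ephemerides give $1.0\times10^{-24}$ eV \cite{mar23}, galaxy clusters about $10^{-30}$ eV \cite{gup18}, weak lensing $6\times10^{-32}$ eV \cite{cho04}, and the convergence of the microwave background dipole $5\times10^{-32}$ eV \cite{loeb24}. The last two are $1\sigma$ limits.

The theory \eqref{eq:model} satisfies all of these bounds once $m_g$ is small enough, and it also escapes the vDVZ argument. Equation \eqref{eq:main} excludes it, together with every other massive theory in our class, for all $m_g>0$. No model of dark matter is involved.

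The density wave value $1.23\times10^{-21}$ eV \cite{vuk26a} therefore cannot be the rest mass of the graviton in such a theory. We note that the marginal stability length of \cite{vuk26a}, $4\pi^2G\rho_0/\kappa^2$, evaluates to $1.05\times10^{23}$ cm rather than $10^{17}$ cm for the quoted $\rho_0=4\times10^{-2}$ g\,cm$^{-2}$ and $\kappa=10^{-15}$ s$^{-1}$. The corresponding mass, $1.2\times10^{-27}$ eV, is excluded by eq.~\eqref{eq:T0} already for $T_0=10^5$ yr.

The result has two main limits. First, it is proved on flat spacetime, which cannot describe our Universe over times approaching $1/H_0\simeq14$ Gyr. Equation \eqref{eq:T0} indicates what remains. The choice $T_0=1$ Myr gives $8.6\times10^{-29}$ eV, five orders of magnitude below the GW bound on the same parameter. The choice $T_0=3$ Gyr gives $2.9\times10^{-32}$ eV, below the static bounds listed above. We have not calculated the corrections due to expansion, and we make no claim about masses of order $H_0$ on an expanding background.

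Second, the result does not cover theories with non-linear screening \cite{vain72,drgt11}, with superluminal or instantaneous interactions \cite{gab05,beb08}, or with waves as slow as the stars. For those, the published bounds remain the relevant ones. They include model-specific cosmological limits as low as $6.6\times10^{-34}$ eV \cite{def24}.

The significance of our test is set mainly by the uncertainty of one measured orbital decay. It will grow with continued timing of the Double Pulsar if the agreement with GR persists. A more eccentric binary with a secure distance would provide an independent check.

\end{document}
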